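\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\i}{\mathtt{i}}
\renewcommand{\j}{\mathtt{j}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the Ledrappier-Young formula\\ for a family of nonlinear attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jurga and Lee proved that pushforward quasi-Bernoulli measures on the nonlinear, non-conformal attractors of Falconer, Fraser and Lee are exact dimensional, with dimension given by a Ledrappier-Young formula. We give a short proof which relies only on textbook results. A single estimate, applied at two radii, yields both the formula and the exact dimensionality of the projected measure, which was previously imported from a theorem of Feng and Hu.
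\end{abstract}

\section{Exact dimensionality on nonlinear attractors}

A finite family $\{S_i\}_{i\in\I}$ of contractions of $[0,1]^2$ is called an iterated function system (IFS). Its attractor is the non-empty compact set $F$ determined by $F=\bigcup_i S_i(F)$. The coding map $\Pi(i_1,i_2,\dots)=\lim_n S_{i_1}\circ\cdots\circ S_{i_n}(0)$ sends $\Sigma=\I^\N$ onto $F$, so each measure $m$ on $\Sigma$ gives a measure $\mu=m\circ\Pi^{-1}$ on $F$. One says that $\mu$ is exact dimensional if the local dimension
\[
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}
\]
exists and takes the same value, written $\dim\mu$, at $\mu$-almost every $x$.

When $m$ is ergodic for the shift $\sigma$, exact dimensionality was proved by Feng and Hu \cite{fh} for conformal systems and by Feng \cite{feng} for affine ones. The dimension is then given by a formula of the kind found by Ledrappier and Young \cite{ly} for diffeomorphisms. Jurga and Lee \cite{jl} obtained such a formula for quasi-Bernoulli measures on the nonlinear, non-conformal attractors introduced in \cite{ffl}. More recently, Brown and Rodriguez Hertz \cite{brh} have adapted the full Ledrappier-Young machinery to prove exact dimensionality of stationary measures for general contracting $C^{1+\alpha}$ systems.

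The argument in \cite{jl}, which follows \cite{fjj}, starts from the Feng-Hu theorem, applied to the projection $\nu$ of $\mu$ to the $x$-axis. That theorem describes $\nu$ near a fixed typical point, whereas the argument needs $\nu$ near a point which moves with the scale. The gap is bridged by Egorov's theorem and a subsequence of return times, along which the upper and lower bounds are proved separately.

In this article we prove the theorem of Jurga and Lee without any of these steps. We show that pulling back a small interval through $n$ maps of the projected system multiplies its $\nu$-measure by $e^{n\kappa+o(n)}$, where the constant $\kappa$ does not depend on how small the interval is (Lemma \ref{key}). An interval as long as the width of a level $n$ cylinder then gives the exact dimensionality of $\nu$, and an interval as long as its thickness gives the formula for $\dim\mu$. We quote only Birkhoff's ergodic theorem, Lebesgue's differentiation theorem and the Shannon-McMillan-Breiman theorem, the last of which defines the entropy.

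The individual tools are not new. Writing a mass as a telescoping product, and averaging as in Maker's ergodic theorem \cite{maker}, is a device used in \cite{fh}, and for intervals by Lessa \cite{lessa}. Approximate squares go back to Bedford and McMullen (see \cite{mcmullen}), and their mass is factorised as in \cite[Lemma 4.1]{jl}. The saving comes from making the telescoping estimate uniform in the interval, so that it does the work of both the Feng-Hu theorem and the return time argument.

We state the theorem in \S\ref{setting}. In \S\ref{prelim} we prove the standard estimates that we need, and in \S\ref{proofs} we prove the theorem.

\section{Setting and statement of the result}\label{setting}

We work with the systems of \cite{ffl,jl}. Subscripts $x$ and $y$ denote partial derivatives.

\begin{defn}\label{ifsdef}
Let $2\le|\I|<\infty$ and let $\{S_i\}_{i\in\I}$ be an IFS with attractor $F$, whose maps have the form $S_i(x,y)=(f_i(x),g_i(x,y))$. We assume that:
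\begin{enumerate}
\item each $f_i$ and each $g_i$ is a $C^{1+\alpha}$ contraction, where $\alpha>0$;
\item (strong separation) $S_i(F)\cap S_j(F)=\emptyset$ whenever $i\ne j$;
\item (domination) $\inf|f_i'|>\sup|g_{i,y}|\geq\inf|g_{i,y}|>0$ for each $i$.
\end{enumerate}
\end{defn}

For a word $\w=(w_1,\dots,w_n)$ of length $|\w|=n$, put $S_\w=S_{w_1}\circ\cdots\circ S_{w_n}=(f_\w,g_\w)$, and let $[\w]$ be the set of sequences in $\Sigma$ with prefix $\w$. The empty word corresponds to the identity map. The prefix of length $n$ of $\i=(i_1,i_2,\dots)\in\Sigma$ is written $\i|n$.

\begin{defn}\label{qbdef}
A Borel probability measure $m$ on $\Sigma$ is quasi-Bernoulli if, for some $L\geq1$ and all words $\w,\w'$,
\[
L^{-1}m([\w])\,m([\w'])\le m([\w\w'])\le L\,m([\w])\,m([\w']).
\]
\end{defn}

Fix such an $m$ and let $\mu=m\circ\Pi^{-1}$. We may take $m$ to be $\sigma$-invariant and ergodic; we check in \S\ref{prelim} that this loses nothing. We keep the sign conventions of \cite{jl}, and write $\alpha_1\geq\alpha_2$ for the singular values of a $2\times2$ matrix.

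\begin{defn}[Entropy and Lyapunov exponents]\label{exponents}
The entropy $h(\mu)\le0$ and the Lyapunov exponents $\chi_2(\mu)\le\chi_1(\mu)<0$ are the $m$-almost sure values of
\[
h(\mu)=\lim_{n\to\infty}\frac1n\log m([\i|n]),\qquad
\chi_k(\mu)=\lim_{n\to\infty}\frac1n\log\alpha_k\big(D_{\Pi(\sigma^n\i)}S_{\i|n}\big)\quad(k=1,2).
\]
\end{defn}

Let $\pi(x,y)=x$ and $\pi(\mu)=\mu\circ\pi^{-1}$. No separation is assumed for the projected system $\{f_i\}_{i\in\I}$. The following is \cite[Theorem 2.5]{jl}, together with the case of \cite[Theorem 2.8]{fh} on which it relies.

\begin{thm}\label{main}
Let $\mu$ be the pushforward of a quasi-Bernoulli measure to an attractor $F$ as in Definition \ref{ifsdef}. Then $\pi(\mu)$ and $\mu$ are both exact dimensional, and
\[
\dim\mu=\frac{h(\mu)}{\chi_2(\mu)}+\frac{\chi_2(\mu)-\chi_1(\mu)}{\chi_2(\mu)}\dim\pi(\mu).
\]
\end{thm}

\section{Preliminaries}\label{prelim}

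We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the IFS and on $m$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Balls are open. An \emph{interval} is a relatively open subinterval of $[0,1]$, and balls on the line are intersected with $[0,1]$. Put
\[
\xi=\pi\circ\Pi,\qquad \nu=\pi(\mu)=m\circ\xi^{-1},
\]
so that $\xi(\i)=f_{\i|n}(\xi(\sigma^n\i))$.

An inequality between two measures which holds on cylinders holds on all Borel sets. Hence
\begin{equation}\label{qb}
m([\w]\cap\sigma^{-|\w|}E)\asymp m([\w])\,m(E)
\end{equation}
for all Borel $E\subseteq\Sigma$. In particular, for Borel $A\subseteq[0,1]$,
\begin{equation}\label{strip}
m([\w]\cap\xi^{-1}A)\asymp m([\w])\,\nu(f_\w^{-1}A).
\end{equation}

The relation \eqref{qb} also justifies our assumption on $m$. Summing over $|\w|=n$ gives $m\circ\sigma^{-n}\asymp m$. So a weak$^*$ limit point of $\frac1n\sum_{k<n}m\circ\sigma^{-k}$ is an invariant measure comparable to $m$. It is again quasi-Bernoulli, and using it in place of $m$ changes nothing in Theorem \ref{main}. If $E=\sigma^{-1}E$, then \eqref{qb} gives $m(E'\cap E)\asymp m(E')m(E)$ for cylinders $E'$, hence for $E'=\Sigma\setminus E$. So $m$ is ergodic.

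Fix $\theta<1$ such that $|f_i'|\le\theta$ and $\sup|g_{i,y}|\le\theta\inf|f_i'|$ for all $i$, and $\operatorname{diam}S_\w([0,1]^2)\lesssim\theta^{|\w|}$ for all $\w$. Define the width and thickness of a word by
\[
a_\w=\sup|f_\w'|,\qquad b_\w=\sup|g_{\w,y}|.
\]
The chain rule gives $b_\w\le a_\w$, $a_{\w i}\le\theta a_\w$ and $b_{\w i}\le\theta b_\w$. The next lemma is essentially \cite[Lemmas 3.2--3.4]{ffl}.

\begin{lma}\label{distortion}
For every word $\w$, at every point,
\begin{equation}\label{entries}
|f_\w'|\asymp a_\w,\qquad |g_{\w,y}|\asymp b_\w,\qquad |g_{\w,x}|\lesssim a_\w.
\end{equation}
Moreover $\alpha_1(D_pS_\w)\asymp a_\w$ and $\alpha_2(D_pS_\w)\asymp b_\w$ for all $p\in[0,1]^2$, and if $p,q\in[0,1]^2$ and $p-q=(u,v)$, then
\begin{equation}\label{dist}
|S_\w(p)-S_\w(q)|\asymp a_\w|u|+b_\w|v|.
\end{equation}
\end{lma}

\begin{proof}
Let $n=|\w|$. We have $\log|g_{\w,y}|=\sum_{k=1}^n\log|g_{w_k,y}|\circ S_{w_{k+1}\cdots w_n}$. Each $\log|g_{i,y}|$ is $\alpha$-H\"older, so the $k$th term oscillates by $O(\theta^{\alpha(n-k)})$ and the sum oscillates by $O(1)$. The same applies to $\log|f_\w'|$. The slope $s_\w=g_{\w,x}/f_\w'$ satisfies
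\[
s_{i\w}=s_i\circ S_\w+\Big(\frac{g_{i,y}}{f_i'}\circ S_\w\Big)s_\w,
\]
so $|s_\w|\le(1-\theta)^{-1}\max_i\sup|s_i|$ by induction. This proves \eqref{entries}.

Now let $t_1,t_2,t_3$ be values of $f_\w',g_{\w,y},g_{\w,x}$, possibly at different points, and consider
\[
T=\begin{pmatrix}t_1&0\\t_3&t_2\end{pmatrix}=\begin{pmatrix}1&0\\t_3/t_1&1\end{pmatrix}\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix}.
\]
By \eqref{entries} the first factor and its inverse are uniformly bounded. So $|T(u,v)|\asymp a_\w|u|+b_\w|v|$, and the singular values of $T$ are comparable to $a_\w$ and $b_\w$. The matrix $D_pS_\w$ has this form. By the mean value theorem in each coordinate, $S_\w(p)-S_\w(q)=T(p-q)$ for some $T$ of this form.
\end{proof}

Since $\log|f_{\i|n}'(\xi(\sigma^n\i))|$ and $\log|g_{\i|n,y}(\Pi(\sigma^n\i))|$ are Birkhoff sums of continuous functions, the lemma shows that the exponents in Definition \ref{exponents} exist and that, for $m$-almost all $\i$,
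\begin{equation}\label{rates}
\log a_{\i|n}=n\chi_1(\mu)+o(n),\qquad \log b_{\i|n}=n\chi_2(\mu)+o(n).
\end{equation}

Finally we record two classical facts about measures on the line.

\begin{lma}\label{diff}
Let $\lambda$ be a probability measure on $[0,1]$ with $\lambda\lesssim\nu$, and let $I$ range over the intervals containing $x$. Then $\lambda(I)/\nu(I)$ converges as $|I|\to0$ for $\lambda$-almost all $x$, and the function $x\mapsto\sup_I|\log(\lambda(I)/\nu(I))|$ is $\lambda$-integrable.
\end{lma}

\begin{proof}
Convergence is clear at atoms of $\nu$. Elsewhere it is Lebesgue's differentiation theorem. Indeed, if $Q$ is the non-decreasing map which sends Lebesgue measure on $(0,1)$ to $\nu$, then $\lambda(I)/\nu(I)$ is the average of $\frac{d\lambda}{d\nu}\circ Q$ over $Q^{-1}I$, which is connected and has length $\nu(I)$.

The ratio $\lambda(I)/\nu(I)$ is bounded above. For $s>0$ let $U_s$ be the union of the intervals with $\lambda(I)<e^{-s}\nu(I)$. A compact subset of $U_s$ is covered by finitely many of them, and a minimal such cover contains no point three times. Therefore $\lambda(U_s)\le2e^{-s}$, which gives integrability.
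\end{proof}

\section{Proofs}\label{proofs}

The first lemma contains all of the ergodic theory in the proof. What matters is that the interval $I$ may be arbitrarily short.

\begin{lma}\label{key}
There is a constant $\kappa$ such that, for $m$-almost all $\i$,
\[
\log\nu(f_{\i|n}^{-1}I)=\log\nu(I)+n\kappa+o(n)
\]
uniformly over all intervals $I\ni\xi(\i)$ with $|I|\le4a_{\i|n}$.
\end{lma}

\begin{proof}
For an interval $I\ni\xi(\i)$ put
\[
\phi(\i,I)=\log\frac{\nu(f_{i_1}^{-1}I)}{\nu(I)}.
\]
If $m([i])>0$, then by \eqref{strip} the measure $\nu\circ f_i^{-1}$ is comparable to the image of $m|_{[i]}$ under $\xi$, and this image is at most $\nu$. Apply Lemma \ref{diff} to each of these measures $\nu\circ f_i^{-1}$. We find that $\phi(\i)=\lim_{|I|\to0}\phi(\i,I)$ exists $m$-almost everywhere and that $\sup_I|\phi(\cdot,I)|$ is $m$-integrable. (Suprema over $I$ are measurable, as rational endpoints suffice.) So $\phi$ and
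\[
E_\delta(\i)=\sup\big\{|\phi(\i,I)-\phi(\i)|:\ I\ni\xi(\i),\ |I|\le\delta\big\}
\]
are integrable, and $\int E_\delta\,dm\to0$ as $\delta\to0$ by dominated convergence. Set $\kappa=\int\phi\,dm$.

Let $I$ be as in the statement. For $0\le k\le n$, the set $I_k=f_{\i|k}^{-1}I$ is an interval containing $\xi(\sigma^k\i)$, and $I_{k+1}=f_{i_{k+1}}^{-1}I_k$. Hence
\[
\log\frac{\nu(I_n)}{\nu(I)}=\sum_{k<n}\phi(\sigma^k\i,I_k).
\]
By \eqref{entries}, $|I_k|\lesssim a_{\i|n}/a_{\i|k}\le\theta^{n-k}$. So for each $\delta>0$ there is $N=N(\delta)$ such that $|I_k|\le\delta$ whenever $k\le n-N$. For $n\geq N$ it follows that
\[
\Big|\log\frac{\nu(I_n)}{\nu(I)}-\sum_{k<n}\phi(\sigma^k\i)\Big|\le\sum_{k<n}E_\delta(\sigma^k\i)+\sum_{n-N<k<n}E_1(\sigma^k\i).
\]
None of these three sums depends on $I$. By Birkhoff's theorem they are almost surely $n\kappa+o(n)$, $n\int E_\delta\,dm+o(n)$ and $o(n)$ respectively. Letting $\delta\to0$ along a sequence proves the lemma.
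\end{proof}

Next we use strong separation to compare balls with the approximate squares
\[
R_n(\i)=[\i|n]\cap\xi^{-1}B\big(\xi(\i),b_{\i|n}\big).
\]

\begin{lma}\label{balls}
There is $C\geq1$ such that, for all $\i\in\Sigma$ and $n\in\N$,
\[
\mu\big(B(\Pi(\i),C^{-1}b_{\i|n})\big)\le m(R_n(\i))\le\mu\big(B(\Pi(\i),Cb_{\i|n})\big).
\]
\end{lma}

\begin{proof}
Let $\j\ne\i$, let $\w$ be the longest common prefix of $\i$ and $\j$, and put $(u,v)=\Pi(\sigma^{|\w|}\i)-\Pi(\sigma^{|\w|}\j)$. These two points lie in different sets $S_i(F)$, so $|u|+|v|\asymp1$. Also $|\xi(\i)-\xi(\j)|\asymp a_\w|u|$ by \eqref{entries}. Since $b_\w\le a_\w$, \eqref{dist} gives
\[
|\Pi(\i)-\Pi(\j)|\asymp a_\w|u|+b_\w(|u|+|v|)\asymp\max\big\{|\xi(\i)-\xi(\j)|,\,b_\w\big\}.
\]
As $b_{\i|k}$ decreases with $k$, this maximum is at most $b_{\i|n}$ if $\j\in R_n(\i)$, and at least $b_{\i|n}$ otherwise. So $R_n(\i)$ lies between the preimages under $\Pi$ of the two balls.
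\end{proof}

It remains to apply Lemma \ref{key} twice. Recall that upper and lower local dimensions can be computed along any radii $r_n\downarrow0$ with $\log r_{n+1}/\log r_n\to1$, because the mass of a ball is monotone in its radius. By \eqref{rates}, constant multiples of $a_{\i|n}$ and of $b_{\i|n}$ are such radii.

\begin{proof}[Proof of Theorem \ref{main}]
Write $h,\chi_1,\chi_2$ for $h(\mu),\chi_1(\mu),\chi_2(\mu)$. Fix $\i$ in the set of full measure on which Definition \ref{exponents}, \eqref{rates} and Lemma \ref{key} apply, and let $x=\xi(\i)$.

First take $I=B(x,2a_{\i|n})$. Then $f_{\i|n}^{-1}I=[0,1]$, so Lemma \ref{key} says that
\[
\log\nu\big(B(x,2a_{\i|n})\big)=-n\kappa+o(n).
\]
By \eqref{rates}, $\nu$ has local dimension $t=-\kappa/\chi_1$ at $x$. Thus $\pi(\mu)=\nu$ is exact dimensional, with $\dim\pi(\mu)=t$.

Now take $I=B(x,b_{\i|n})$. By what we have just proved, $\log\nu(I)=nt\chi_2+o(n)$. So \eqref{strip} and Lemma \ref{key} give
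\begin{align*}
\log m(R_n(\i))&=\log m([\i|n])+\log\nu(f_{\i|n}^{-1}I)+O(1)\\
&=nh+nt\chi_2+n\kappa+o(n)\\
&=n\big(h+t(\chi_2-\chi_1)\big)+o(n).
\end{align*}
By Lemma \ref{balls} and \eqref{rates}, the local dimension of $\mu$ at $\Pi(\i)$ exists and equals
\[
\frac{h}{\chi_2}+\frac{\chi_2-\chi_1}{\chi_2}\,t.\qedhere
\]
\end{proof}

\end{document}
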